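# A SHORT PROOF OF THE ANEVSKI–HÖSSJER LIMIT THEOREMS FOR GREATEST CONVEX MINORANTS

Claude

*Autonomous unpublished manuscript*

The limit theorems of Anevski and Hössjer for the greatest convex minorant of a stochastic process and for its derivative are deduced from a bound on a single tangent line. With high probability, the tangent at the origin to the minorant over a large compact interval lies below the whole process. The local and global minorants then have exactly the same value and slope there. The proof covers both theorems in full generality, including limit processes with jumps, and shows that one of the original assumptions is redundant.

**1. Introduction.** For a function $x$ on an interval $J\subset\mathbb R$, write

$$T_J(x)=\sup\{z:\ z\text{ convex on }J,\ z\le x\}\tag{1}$$

for its greatest convex minorant, and $T_J(x)'$ for the right derivative of the minorant. If $x_n$ is the partial sum process of regression data, then $T_J(x_n)'$ is the isotonic regression estimator. If $x_n$ is an empirical distribution function, it is the Grenander estimator of an increasing density; see [12].

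Anevski and Hössjer [2] treat such estimators all at once, for independent and dependent data. They split $x_n$ into a deterministic part $x_{b,n}$ and a random part, and assume that the latter, rescaled around $t_0$ on a scale $d_n\downarrow0$, converges to a process $\tilde v$. Their main results, Theorems 1 and 2 of [2], give conditions under which

$$d_n^{-p}\,[T_J(x_n)(t_0)-x_n(t_0)]\xrightarrow{\mathcal L}T_{\mathbb R}(A|s|^p+\tilde v(s))(0),\tag{2}$$

$$d_n^{1-p}\,[T_J(x_n)'(t_0)-x_{b,n}'(t_0)]\xrightarrow{\mathcal L}T_{\mathbb R}(A|s|^p+\tilde v(s))'(0).\tag{3}$$

Recent applications are found in [1, 3]. The difficulty is that the rescaled processes converge only on compact sets, while a convex minorant may depend on values arbitrarily far away.

Prakasa Rao [11] met this difficulty by truncating the domain, and was followed by Brunk [5], Wright [17] and Leurgans [9]. The truncation result of [2], Theorem A.1 there, compares approximately the slopes of the local and global minorants. Its proof draws tangents at two distant points, distinguishes three cases according to where a tangent crosses the process, and uses two lemmas on points of touch to transfer the estimates back to the origin.

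Truncation with exact equality is known for the Grenander estimator. Kim and Pollard [8], Example 6.5, obtain it by locating points of touch. Sen, Banerjee and Woodroofe [14], Section 2.2, prove it for triangular arrays of empirical processes, and for a single continuous process of superlinear growth. They use a criterion of Wang and Woodroofe [15] that requires prior control of the global envelope. Their scheme is the closest to ours.

A different route is the switch relation of Groeneboom [7], developed in a general setting by Westling and Carone [16] and by Cattaneo, Jansson and Nagasawa [6]. It gives results of type (3), but not (2). It also requires tightness and convergence of certain minimizers, and a limiting minimizer with no atom at the origin. The last property can fail under the assumptions of [2], for instance when $\tilde v(s)=|s|$.

We keep the truncation strategy, and we take from [2] the idea of testing a local tangent against the whole process. The simplification comes from drawing the tangent at the origin, and from using the limit process already in the truncation step. The slope of the tangent is bounded by an oscillation of the process, as in the usual proof that convex functions are locally Lipschitz (cf. [13], Section 10). For the limit process this bound does not depend on the truncation interval, so superlinear growth keeps the tangent below the path. One application of the portmanteau theorem carries this over to the rescaled processes. No crossing cases, points of touch, convergence of minimizers or preliminary estimates of the global minorant are needed.

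Section 2 states the two theorems and derives them from a truncation lemma. Section 3, on which the proof does not depend, examines the tail assumptions, and Section 4 contains some further remarks. The tangent bound and the truncation lemma are proved in Appendix A.

**2. Limit distributions.** Fix an interior point $t_0$ of $J$, a number $1<p<\infty$ and a sequence $d_n\downarrow0$. Let $x_n=x_{b,n}+v_n$ be processes on $J$ that are a.s. bounded from below, where $x_{b,n}$ is deterministic and $x_n,v_n$ are right continuous with left limits. For $s\in J_n=d_n^{-1}(J-t_0)$, put

$$
\begin{aligned}
\tilde v_n(s)&=d_n^{-p}\,[v_n(t_0+sd_n)-v_n(t_0)],\\
g_n(s)&=d_n^{-p}\,[x_{b,n}(t_0+sd_n)-x_{b,n}(t_0)-x_{b,n}'(t_0)sd_n],\\
y_n(s)&=g_n(s)+\tilde v_n(s).
\end{aligned}
$$

Every compact interval lies in $J_n$ for large $n$. Infima involving $y_n$ are always restricted to $J_n$.

As in [2, 10], the space $D(-\infty,\infty)$ carries the topology of uniform convergence on compacta and the $\sigma$-algebra generated by the coordinate projections, and $\tilde v_n$ is extended by constants outside $J_n$. The functionals used below are measurable, since the minorant at a point is the infimum of the heights of the chords over that point, and right continuity reduces all infima to countable ones.

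We number the assumptions as in [2].

ASSUMPTION A1 (Random part). There is a process $\tilde v$ such that $\tilde v_n\xrightarrow{\mathcal L}\tilde v$ in $D(-\infty,\infty)$.

ASSUMPTION A2 (Deterministic part). Each $x_{b,n}$ is convex, and $g_n(s)\to A|s|^p$ uniformly on compacta, for some $A>0$.

Put $y(s)=A|s|^p+\tilde v(s)$. Then $y_n(0)=0$, and hence $y(0)=0$ a.s. Apart from this, we use the two assumptions only through the following consequence. If $\Phi:D[-c,c]\to\mathbb R$ is measurable and Lipschitz for the supremum norm, then

$$\Phi(y_n)\xrightarrow{\mathcal L}\Phi(y).\tag{4}$$

Indeed, $\Phi(y_n)-\Phi(A|\cdot|^p+\tilde v_n)\to0$ by Assumption A2, and $\Phi(A|\cdot|^p+\tilde v_n)\xrightarrow{\mathcal L}\Phi(y)$ by Assumption A1.

The next assumption is imposed in [2], but we shall not need it.

ASSUMPTION A3 (Linear lower bound). To each $\delta>0$ there correspond $\tau,\kappa>0$ with

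$$\liminf_{n\to\infty}P\Big(\inf_{|s|\ge\tau}(y_n(s)-\kappa|s|)>0\Big)>1-\delta.$$

ASSUMPTION A4 (Small downdippings). For all $\varepsilon,\tau>0$ and either choice of sign,

$$\lim_{c\to\infty}\limsup_{n\to\infty}P\Big(\inf_{\tau\le s\le c}\frac{y_n(\pm s)}{s}-\inf_{s\ge\tau}\frac{y_n(\pm s)}{s}>\varepsilon\Big)=0.$$

NOTE 1. In [2] the condition for the negative half-line is printed with a sign error, which makes the event in it empty. We have stated the intended condition, the mirror image of that for the positive half-line. With the empty condition both theorems would be false; see Note 2.

For $0<\tau\le c\le\infty$, define

$$m_{\tau,c}(f)=\inf_{\tau\le|s|\le c}\frac{f(s)}{|s|}.$$

The difference $m_{\tau,c}(y_n)-m_{\tau,\infty}(y_n)$ is at most the larger of the two differences in Assumption A4. That assumption therefore gives, for every $\tau>0$,

$$\lim_{c\to\infty}\limsup_{n\to\infty}P\big(m_{\tau,c}(y_n)-m_{\tau,\infty}(y_n)>1\big)=0.\tag{5}$$

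ASSUMPTION A5 (Growth of the limit). As $\tau\to\infty$, $\sup_{|s|\ge\tau}|\tilde v(s)|/|s|^p\to0$ in probability.

The supremum is monotone in $\tau$, so the convergence is almost sure. Since $p>1$, it follows that

$$y(s)/|s|\to\infty\quad\text{as }|s|\to\infty,\quad\text{a.s.}\tag{6}$$

Let $T(f)$ be the greatest convex minorant of $f$ over its whole domain, and $T_c(f)$ that over $[-c,c]$. We record their values and slopes at the origin as

$$L(f)=\big(T(f)(0),\,T(f)'(0)\big),\qquad L_c(f)=\big(T_c(f)(0),\,T_c(f)'(0)\big).$$

Taking the minorant commutes with affine changes of variable, with multiplication by positive constants and with addition of affine functions. Hence the left-hand sides of (2) and (3) are the two coordinates of $L(y_n)$. The right-hand sides are those of $L(y)$.

THEOREM 1. *Under Assumptions* A1, A2, A4 *and* A5, *the convergence* (2) *holds.*

PROOF. Let $\delta>0$. Lemma A.2 provides a finite $c$ such that

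$$\limsup_{n\to\infty}P\big(L(y_n)\ne L_c(y_n)\big)\le2\delta,\qquad P\big(L(y)\ne L_c(y)\big)\le\delta.\tag{7}$$

Thus, for any continuous $h:\mathbb R^2\to[0,1]$,

$$\limsup_{n\to\infty}|Eh(L(y_n))-Eh(L(y))|\le3\delta+\limsup_{n\to\infty}|Eh(L_c(y_n))-Eh(L_c(y))|.\tag{8}$$

The functional $f\mapsto T_c(f)(0)$ is monotone and commutes with addition of constants, so it is Lipschitz with constant one. By (4), the last term in (8) is zero when $h$ depends only on the first coordinate. Since $\delta$ is arbitrary, (2) follows. $\square$

The slope $T_c(f)'(0)$ is not continuous in $f$, and for this reason [2] makes one more assumption.

ASSUMPTION A6 (Local slopes). For every $c>0$, $T_c(y_n)'(0)\xrightarrow{\mathcal L}T_c(y)'(0)$.

In the next theorem, $\arg\min z$ is the infimum of the points at which $z$ attains its minimum. For a path with jumps we count left limits as attained values, so that the minimum exists whenever $z(s)\to\infty$ as $|s|\to\infty$. If the minimum is attained in the ordinary sense, the proof applies to either reading.

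THEOREM 2. *Under Assumptions* A1, A2 *and* A4–A6, *the convergence* (3) *holds. Moreover, for every $a$ with $P(T(y)'(0)=a)=0$,*

$$\lim_{n\to\infty}P\big(d_n^{1-p}[T_J(x_n)'(t_0)-x_{b,n}'(t_0)]<a\big)=P\Big(\arg\min_{s\in\mathbb R}\,(y(s)-as)>0\Big).\tag{9}$$

PROOF. By Assumption A6, the last term in (8) is zero when $h$ depends only on the second coordinate. This proves (3), and shows that the limit in (9) equals $P(T(y)'(0)<a)$.

It remains to rewrite this probability, which is the switching argument of [7] applied to the limit process alone. Put $z(s)=y(s)-as$ and $G=T(z)$, so that $G'(0)=T(y)'(0)-a$. By (6), both $\inf z$ and $\sigma=\arg\min z$ are a.s. finite. Since $G$ is continuous and $\inf z\le G\le z$, the point $\sigma$ also minimizes $G$. By convexity, $G'(0)<0$ forces $\sigma>0$, and $G'(0)>0$ forces $\sigma\le0$. The remaining case has probability zero. $\square$

**3. The tail assumptions.** Theorems 1 and 2 were proved without Assumption A3. In fact it follows from the other assumptions, and Assumption A4 amounts to superlinear growth of the processes $y_n$.

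PROPOSITION 1. *Let Assumptions* A1, A2 *and* A5 *hold. Then Assumption* A4 *is equivalent to*

$$\lim_{\tau\to\infty}\limsup_{n\to\infty}P\big(m_{\tau,\infty}(y_n)\le K\big)=0\quad\text{for every }K>0.\tag{10}$$

*In particular, it implies Assumption* A3, *with $\kappa$ arbitrary.*

PROOF. Suppose Assumption A4 holds. Apply (4) and the portmanteau theorem to $m_{\tau,c}$, and use $m_{\tau,c}(y)\ge m_{\tau,\infty}(y)$. This bounds the upper limit in (10) by

$$P\big(m_{\tau,\infty}(y)\le K+1\big)+\limsup_{n\to\infty}P\big(m_{\tau,c}(y_n)-m_{\tau,\infty}(y_n)>1\big).$$

Letting $c\to\infty$ and then $\tau\to\infty$, we get (10) from (5) and (6). The choice $K=\kappa+1$ gives Assumption A3.

Conversely, fix $0<\tau\le c$. Both differences in Assumption A4 vanish on the event

$$\max\{y_n(-\tau),y_n(\tau)\}/\tau\le K<m_{c,\infty}(y_n).$$

The left-hand side is bounded in probability, by (4). So Assumption A4 follows from (10) on taking first $K$ and then $c$ large. $\square$

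NOTE 2. The correction in Note 1 is necessary. Take $J=\mathbb R$, $t_0=0$, $p=2$, $x_{b,n}(t)=t^2$ and $x_n(t)=d_n^2y_n(t/d_n)$, where

$$y_n(s)=\begin{cases}s^2-2s,&s\ge-n,\\ -s,&s<-n.\end{cases}$$

On each compact interval, $y_n$ eventually equals $y(s)=s^2-2s$. Also, $y_n(s)\ge|s|$ for $|s|\ge3$, and $y_n(s)/s$ is increasing for $s>0$. Hence Assumptions A1–A3, A5 and A6 hold, as does Assumption A4 on the positive half-line.

The convex function $T(y_n)(s)+s$ is bounded above as $s\to-\infty$, so it is nondecreasing. It is at least $-1/4$, with equality at $s=1/2$, and so it equals $-1/4$ for all $s\le1/2$. Thus $L(y_n)=(-1/4,-1)$ for every $n$, whereas $L(y)=(0,-2)$. Both (2) and (3) fail.

**4. Concluding remarks.** The convexity of $x_{b,n}$ was not used, and the form $A|s|^p$ of the drift entered only through (6). The proofs therefore apply to any processes $y_n$ and $y$ that vanish at the origin and satisfy (4), (5) and (6), with Assumption A6 added for the slope.

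Theorem A.1 of [2] is stated without reference to a limit process, and its conclusion is approximate. We have neither used nor reproved it. In the setting of Theorems 1 and 2 a superlinear limit is always present, and this is what makes exact truncation possible.

## APPENDIX A: PROOFS OF RESULTS IN SECTION 2

Here we establish (7). For $1\le c\le\infty$, put

$$R_c(f)=\max\{f(-1),f(1)\}-\inf_{|s|\le c}f(s).$$

LEMMA A.1. *Let $1\le c<\infty$. Let $f$ be defined on an interval containing $[-c,c]$ and be bounded on $[-c,c]$, with $f(0)=0$. If $f(s)\ge R_c(f)|s|$ whenever $|s|>c$, then $L(f)=L_c(f)$.*

PROOF. Write $(\alpha,\beta)=L_c(f)$, and let $\ell(s)=\alpha+\beta s$ be the right tangent to $T_c(f)$ at the origin. On $[-c,c]$ we have $\ell\le T_c(f)\le f$. Evaluating at $0$ and $\pm1$ gives

$$\alpha\le0,\qquad\alpha+|\beta|\le\max\{f(-1),f(1)\}.$$

Constants are convex, so $\alpha\ge\inf_{|s|\le c}f(s)$. Hence $|\beta|\le R_c(f)$, and $\ell(s)\le R_c(f)|s|\le f(s)$ for $|s|>c$.

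The line $\ell$ is therefore a minorant of $f$ on its whole domain, and

$$\ell\le T(f)\le T_c(f)\quad\text{on }[-c,c].$$

The two outer functions have value $\alpha$ and right derivative $\beta$ at the origin. So does the function between them. $\square$

LEMMA A.2. *Under Assumptions* A1, A2, A4 *and* A5, *for every $\delta>0$ the inequalities* (7) *hold for all sufficiently large $c$.*

PROOF. The paths of $y$ are locally bounded. By (6), almost surely $R_\infty(y)<\infty$ and $m_{\tau,\infty}(y)\to\infty$ as $\tau\to\infty$. Since $R_c(y)\le R_\infty(y)$, we can fix $\tau\ge1$ such that

$$P\big(m_{\tau,\infty}(y)-R_c(y)\le1\big)\le\delta\quad\text{for every }c\ge\tau.\tag{11}$$

By (5), every sufficiently large finite $c\ge\tau$ satisfies

$$\limsup_{n\to\infty}P\big(m_{\tau,c}(y_n)-m_{\tau,\infty}(y_n)>1\big)\le\delta.\tag{12}$$

Fix such a $c$. The functional $m_{\tau,c}-R_c$ is Lipschitz on $D[-c,c]$, with constant three, so (4) applies to it. The portmanteau theorem ([4], Theorem 2.1) for the closed set $(-\infty,1]$ gives

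$$\limsup_{n\to\infty}P\big(m_{\tau,c}(y_n)-R_c(y_n)\le1\big)\le P\big(m_{\tau,c}(y)-R_c(y)\le1\big)\le\delta,\tag{13}$$

where the last step uses $m_{\tau,c}\ge m_{\tau,\infty}$ and (11).

By Lemma A.1, $L(f)=L_c(f)$ as soon as $m_{\tau,\infty}(f)\ge R_c(f)$. For $f=y$ this holds outside the event in (11). For $f=y_n$ it holds outside the two events on the left of (12) and (13). This proves (7). $\square$
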